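\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ro}{\varrho}
\newcommand{\te}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^T\!\!\int_\Omega}
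\newcommand{\ov}{\overline}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{remm}{Remark on the coefficients}

\title{Weak solutions to the full Navier--Stokes--Fourier system with temperature dependent viscosities and without radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} The theory of weak solutions for heat conducting compressible fluids with temperature dependent viscosities relies on a radiative term $a\te^4$ in the pressure and in the energy. This term keeps the temperature from oscillating in the vacuum. We remove it. For the pressure $\ro^\gamma+\ro\te$, $\gamma>6$, and for bounded viscosities subject to an explicit inequality, we construct global weak solutions in three dimensions for large data. They conserve the total energy, satisfy the entropy inequality, and obey the laws of Newton and Fourier also in the vacuum. If $\gamma>9$, the heat conductivity may grow as slowly as $\sqrt\te$.

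\section{Introduction}

The density $\ro$, the velocity $\vu$ and the absolute temperature $\te$ of a viscous heat conducting fluid are governed by the balance laws for mass, momentum, entropy and total energy,
\begin{gather}
\partial_t\ro+\dv(\ro\vu)=0,\label{CE}\\
\partial_t(\ro\vu)+\dv(\ro\vu\otimes\vu)+\nabla p(\ro,\te)=\dv\St(\te,\nabla\vu)+\ro\vf,\label{ME}\\
\partial_t(\ro s)+\dv(\ro s\vu)+\dv\Big(\frac{\vq}{\te}\Big)=\sigma,\label{SE}\\
\ddt\iO\Big(\frac12\ro|\vu|^2+\ro e\Big)\dx=\iO\ro\vf\cdot\vu\dx.\label{TE}
\end{gather}
The viscous stress, the heat flux and the entropy production are
\begin{gather}
\St(\te,\nabla\vu)=\mu(\te)\Big(\nabla\vu+\nabla^T\vu-\frac23\dv\vu\,\Id\Big)+\eta(\te)\dv\vu\,\Id,\qquad \vq=-\kappa(\te)\nabla\te,\label{laws}\\
\sigma=\frac1\te\,\St(\te,\nabla\vu):\nabla\vu+\kappa(\te)\frac{|\nabla\te|^2}{\te^2}.\label{sigma}
\end{gather}
With a constant $c_v>0$, the pressure, the specific internal energy and the specific entropy are
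\begin{equation}\label{eos}
p=\ro^\gamma+\ro\te,\qquad e=\frac{\ro^{\gamma-1}}{\gamma-1}+c_v\te,\qquad s=\ln\frac{\te^{c_v}}{\ro}.
\end{equation}
These are the state equations of Axmann and Pokorn\'y \cite{AP} without their radiative parts $\frac a3\te^4$, $\frac a\ro\te^4$ and $\frac{4a}{3\ro}\te^3$.

The transport coefficients are smooth functions on $[0,\infty)$ such that
\begin{equation}\label{H1}
0<\underline\mu\le\mu(\te)\le\ov\mu,\qquad 0\le\eta(\te)\le\ov\eta,\qquad 0<\underline\kappa(1+\te^\beta)\le\kappa(\te)\le\ov\kappa(1+\te^\beta).
\end{equation}
We also require that the viscosities vary no faster than the square root of the Kirchhoff transform $K(\te)=\int_0^\te\kappa$, in the sense that
\begin{equation}\label{H2}
2K(\te)|\mu'(\te)|\le\kappa(\te)\mu(\te),\qquad 2K(\te)|\eta'(\te)|\le\kappa(\te)\eta(\te).
\end{equation}

The fluid fills a smooth bounded domain $\Omega\subset\R^3$ during a time interval $(0,T)$. We write $Q=(0,T)\times\Omega$, take $\vf\in L^\infty(Q;\R^3)$, and prescribe
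\begin{equation}\label{BC}
\vu=\mathbf 0,\qquad\vq\cdot\mathbf n=0\qquad\text{on }\partial\Omega.
\end{equation}
The initial data are measurable functions $\ro_0\ge0$, $\vu_0$ and $\te_0>0$ with
\begin{equation}\label{data}
\iO\ro_0\dx=M_0>0,\qquad\iO\big(\ro_0^\gamma+\ro_0|\vu_0|^2+\ro_0\te_0+\ro_0|\ln\te_0|\big)\dx<\infty.
\end{equation}

Weak solutions may contain vacuum, and there equation \eqref{SE} loses its time derivative. The usual compactness argument therefore gives strong convergence of approximate temperatures only on the set $\{\ro>0\}$. If the viscosities are constant, the stress is linear and passes to the limit anyway. In this case Feireisl \cite{F1}, building on the barotropic theory of Lions \cite{L}, constructed solutions satisfying an inequality for the thermal energy, with $\beta\ge2$. Temperature dependent viscosities were introduced in \cite{F2}, see also \cite{HW}. But compactness on $\{\ro>0\}$ does not identify the limit of $\mu(\te)\nabla\vu$ in the vacuum, through which this stress still acts on the fluid.

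The accepted remedy is the radiative energy $a\te^4$, which gives the vacuum a heat capacity; see Ducomet and Feireisl \cite{DF}. It is a standing assumption in the theory of Feireisl and Novotn\'y \cite{FN} and in the results on time-periodic flows \cite{FMNP,AP}. Bresch and Desjardins \cite{BD} avoid it by means of density dependent viscosities and a pressure which is singular at $\ro=0$. Existence without the radiative pressure is described as an outstanding open problem in the recent paper \cite{FLV}. We solve it for coefficients satisfying \eqref{H1}, \eqref{H2} and for sufficiently stiff pressure.

We proceed as follows. After defining weak solutions, we state the theorem in Section~2 and explain its proof. The same section contains the a-priori bounds, including two estimates which hold at almost every time rather than in the mean. Section~3 is devoted to the approximate problem and Section~4 to the limit passages. The vacuum is treated in Section~\ref{s:vac}.

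\subsection{Definition of the solution}

We write $L^p(X)$ for $L^p(0,T;X(\Omega))$ and $\|\cdot\|_q$ for the norm in $L^q(\Omega)$. A triple $(\ro,\vu,\te)$ is a \emph{variational entropy solution} if $\ro\ge0$ and $\te>0$ a.e.\ in $Q$,
\begin{gather*}
\ro\in L^\infty(L^\gamma),\qquad \ro|\vu|^2,\ \ro\te,\ \ro\ln\te\in L^\infty(L^1),\\
\vu\in L^2(W^{1,2}_0),\qquad\ln\te,\ \te^{\beta/2}\in L^2(W^{1,2}),
\end{gather*}
and the four relations below hold, with $\St$, $\vq$, $\sigma$, $p$, $e$, $s$ given by \eqref{laws}--\eqref{eos} a.e.\ in $Q$.

For $b\in C^1[0,\infty)$ with bounded derivative and $\psi\in C^\infty_c([0,T)\times\ov\Omega)$,
\begin{equation}\label{wCE}
\iQ\Big(b(\ro)(\partial_t\psi+\vu\cdot\nabla\psi)+\big(b(\ro)-\ro b'(\ro)\big)\dv\vu\,\psi\Big)\dx\dt=-\iO b(\ro_0)\psi(0)\dx.
\end{equation}
For $\vphi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{wME}
\iQ\Big(\ro\vu\cdot\partial_t\vphi+(\ro\vu\otimes\vu+p\Id-\St):\nabla\vphi+\ro\vf\cdot\vphi\Big)\dx\dt=-\iO\ro_0\vu_0\cdot\vphi(0)\dx.
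\end{equation}
For $0\le\psi\in C^\infty_c([0,T)\times\ov\Omega)$,
\begin{equation}\label{wSE}
\iQ\Big(\ro s(\partial_t\psi+\vu\cdot\nabla\psi)+\frac\vq\te\cdot\nabla\psi+\sigma\psi\Big)\dx\dt\le-\iO\ro_0s(\ro_0,\te_0)\psi(0)\dx.
\end{equation}
Finally, the mechanical and the thermal energy
$$E(t)=\iO\Big(\frac12\ro|\vu|^2+\frac{\ro^\gamma}{\gamma-1}\Big)\dx,\qquad U(t)=c_v\iO\ro\te\dx,$$
with initial values $E_0$, $U_0$ computed from the data, satisfy
\begin{equation}\label{wTE}
E(t)+U(t)=E_0+U_0+\int_0^t\!\!\iO\ro\vf\cdot\vu\dx\ds\qquad\text{for a.e. }t\in(0,T).
\end{equation}
This is the notion of solution used in \cite{FN,AP}.

\section{Main result and a-priori bounds}

\subsection{Main result}

\begin{thm}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let
\begin{equation}\label{H3}
\gamma>6,\qquad(\beta+1)\Big(1-\frac1\gamma\Big)>\frac43.
\end{equation}
Then for every $T>0$, every $\vf\in L^\infty(Q;\R^3)$ and all data satisfying \eqref{data}, system \eqref{CE}--\eqref{eos} with the boundary conditions \eqref{BC} has a variational entropy solution. Moreover, $E$ agrees a.e.\ with a function of locally bounded variation, whose pointwise derivative is
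\begin{equation}\label{mech}
E'(t)=\iO\big(\ro\te\dv\vu+\ro\vf\cdot\vu-\St(\te,\nabla\vu):\nabla\vu\big)\dx\qquad\text{for a.e. }t.
\end{equation}
\end{thm}

\begin{remm}
Condition \eqref{H2} does not restrict the ratio $\ov\mu/\underline\mu$. It is unchanged when $\mu$, $\eta$, $\kappa$ are multiplied by positive constants. If $\kappa$ is non-decreasing, then $K\le\te\kappa$, and it suffices that $\te|\mu'|\le\mu/2$ and $\te|\eta'|\le\eta/2$.

The inequality for $\mu$ holds for $\mu=\kappa=\sqrt{1+\te}$, which have the growth given by the kinetic theory of hard spheres. It also holds for $\mu=1+\te$, $\kappa=1+\te^3$, the model case of \cite{AP}. It persists when $\mu$ is replaced by the bounded function $\mu/(1+\mu/\ov\mu)$, with $\ov\mu$ arbitrarily large.

Condition \eqref{H3} admits all $\beta\ge\frac35$ if $\gamma>6$, and $\beta=\frac12$ if $\gamma>9$. Hence no radiative term is needed in the heat conductivity either.
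\end{remm}

\begin{rem}
The theorem does not cover unbounded viscosities or the exponent $\gamma=\frac53$. The obstacle in both cases lies in Propositions \ref{p:press} and \ref{p:mech}. We do not know whether \eqref{H2} can be dropped.
\end{rem}

Let us explain why the temperature cannot oscillate. Put $z=\sqrt{K(\te)}$, denote weak limits by a bar, and let $D=U'+\iO\ro\te\dv\vu\dx$ be the rate at which heat is generated in the limit flow. We show that, at almost every time,
\begin{align}
D&\le\iO\ov\St:\nabla\vu\dx,\label{I1}\\
D&\ge\iO\ov{\St:\nabla\vu}\dx,\label{I2}\\
D&\ge\iO\Big(\ov z\;\ov{z^{-1}\St:\nabla\vu}+2G\Big)\dx,\qquad G=\ov z\;\ov{z^{-1}|\nabla z|^2}-|\nabla\ov z|^2\ge0.\label{I3}
\end{align}
On the other hand, \eqref{H2} implies the pointwise inequality
\begin{equation}\label{I4}
\ov{\St:\nabla\vu}+\ov z\;\ov{z^{-1}\St:\nabla\vu}\ge2\,\ov\St:\nabla\vu.
\end{equation}
Together they force $G=0$, which means that $\nabla\ln z$ converges strongly. The Poincar\'e inequality then carries the compactness from the fluid into the vacuum.

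Inequality \eqref{I1} amounts to testing the limit momentum equation by $\vu$. We cannot do this on time intervals, but we can do it at almost every single time. The proof combines a relative energy with the Lipschitz truncation of Acerbi and Fusco \cite{AF}. Inequality \eqref{I3} amounts to testing the temperature equation by $\ov z/z$. Quotients of two solutions are familiar test functions in uniqueness proofs, see Brezis and Oswald \cite{BO}. We handle the time derivative by a convexity argument of the kind used by Alt and Luckhaus \cite{AL}. The approximation and the compactness of the density follow \cite{L,F1,FN}.

\subsection{A-priori bounds}

\subsubsection{Energy estimates}

By \eqref{H3} we may fix $\alpha\in(\beta+\frac12,\beta+1)$ with $\alpha(1-\frac1\gamma)>\frac43$. The next lemma is formulated so that it applies to the approximate solutions as well.

\begin{lem}\label{l:est}
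Let $\ro>0$, $\te>0$ and $\vu$ be regular, with $\vu=\mathbf0$ on $\partial\Omega$ and $\iO\ro\dx=M_0$. Suppose that
\begin{gather}
\ddt(E+U)=\iO\ro\vf\cdot\vu\dx,\qquad\ddt\iO\ro\ln\ro\dx\le-\iO\ro\dv\vu\dx,\label{a1}\\
c_v\ddt\iO\ro H(\te)\dx\ge\iO\Big(h(\te)\big(\St:\nabla\vu-\ro\te\dv\vu\big)-h'(\te)\kappa(\te)|\nabla\te|^2\Big)\dx\label{a2}
\end{gather}
whenever $H'=h\ge0$ is smooth on $(0,\infty)$. Then
\begin{equation}\label{est}
\begin{gathered}
\sup_t\iO\big(\ro^\gamma+\ro|\vu|^2+\ro\te+\ro|\ln\te|\big)\dx+\|\ro\te\|_{L^2(Q)}\le C,\\
\|\vu\|_{L^2(W^{1,2})}+\|\ln\te\|_{L^2(W^{1,2})}+\|(1+\te)^{\alpha/2}\|_{L^2(W^{1,2})}\le C.
\end{gathered}
\end{equation}
The constant depends on the solution only through $M_0$ and a bound for the second integral in \eqref{data} at $t=0$.
\end{lem}

\begin{proof}
Gronwall's lemma bounds $E+U$. Taking $h=1/\te$ and using \eqref{a1}, we get
$$\ddt\iO\ro s\dx\ge\iO\sigma\dx.$$
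Since $\ro s\le c_v\ro\ln\te+1\le c_v\ro\te+1$, this bounds $\nabla\ln\te$ in $L^2(Q)$ and $\ro\ln\te$ in $L^\infty(L^1)$.

By H\"older's inequality the set $\{\ro(t)\ge M_0/(2|\Omega|)\}$ has measure at least some $2c>0$. By Chebyshev's inequality, $|\ln\te(t)|\le C$ on a subset of measure $c$. The Poincar\'e inequality
\begin{equation}\label{poin}
\|w\|_q\le C\Big(\|\nabla w\|_q+\int_V|w|\dx\Big),\qquad |V|\ge c,\quad q=1,2,
\end{equation}
then bounds $\ln\te$ in $L^2(W^{1,2})$.

Next we take $h=1$ and use Korn's inequality, which gives $\|\nabla\vu\|^2_{L^2(Q)}\le C(1+\|\ro\te\|_{L^2(Q)}^2)$. The choice $h=(1+\te)^{\alpha-\beta-1}$, together with \eqref{poin} and the Sobolev embedding, now yields
\begin{equation}\label{a3}
\int_0^T\|\te\|_{3\alpha}^\alpha\dt\le C\|(1+\te)^{\alpha/2}\|^2_{L^2(W^{1,2})}\le C\big(1+\|\ro\te\|^2_{L^2(Q)}\big).
\end{equation}
Put $\delta=\frac1\gamma+\frac1{3\alpha}<\frac12$. By interpolation,
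$$\|\ro\te\|_2^2\le\|\ro\te\|_1^{2-\frac1{1-\delta}}\big(\|\ro\|_\gamma\|\te\|_{3\alpha}\big)^{\frac1{1-\delta}}\le C\|\te\|_{3\alpha}^{\frac1{1-\delta}}.$$
Our choice of $\alpha$ means exactly that $\frac1{1-\delta}<\alpha$. Young's inequality therefore closes \eqref{a3}.
\end{proof}

\subsubsection{Pressure estimates}

In this subsection and the next one, $\gamma>6$ and we consider arbitrary functions
\begin{equation}\label{class}
0\le\ro\in L^\infty(L^\gamma)\cap L^{\gamma+1}(Q),\quad\vu\in L^2(W^{1,2}_0),\quad\ro|\vu|^2\in L^\infty(L^1),\quad\Tt\in L^2(Q;\R^{3\times3})
\end{equation}
with positive total mass. We assume that $\ro$ and $\vu$, extended by zero, solve \eqref{CE} in $\mathcal D'((0,T)\times\R^3)$, and that
\begin{equation}\label{MT}
\partial_t(\ro\vu)+\dv(\ro\vu\otimes\vu)+\nabla\pi=\dv\Tt\quad\text{in }\mathcal D'(Q),\qquad\pi=\ro^\gamma.
\end{equation}
No relation between $\Tt$ and $\vu$ is required. Since $\ro\in L^2(Q)$, the theory of DiPerna and Lions \cite{DL} shows that $\ro$ is a renormalized solution and belongs to $C([0,T];L^1(\Omega))$. The momentum $\ro\vu$ has a weakly continuous representative.

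We use the Bogovskii operator $\B$, see \cite[Theorem 10.11]{FN}. It is linear and, for $g$ with zero mean and $1<q<\infty$,
\begin{equation}\label{bog}
\dv\B g=g,\qquad\|\B g\|_{W^{1,q}_0}\le C\|g\|_q,\qquad\|\B g\|_{q'}\le C\|g\|_{(W^{1,q})^*}.
\end{equation}
The mean value of $g$ over $\Omega$ is denoted by $\{g\}_\Omega$.

\begin{prop}\label{p:press}
For a.e.\ $t\in(0,T)$ we have $\pi(t)\in L^2(\Omega)$.
\end{prop}

\begin{proof}
Let $\omega(t)=1+\|\vu(t)\|^2_{W^{1,2}}+\|\Tt(t)\|_2^2$ on $(0,T)$ and $\omega=0$ elsewhere. Define $r$ by $\frac1r=\frac1\gamma+\frac16$. Then $r>3$ and
\begin{equation}\label{p0}
\|\ro\vu\|_r\le C\omega^{1/2},\qquad\|\ro\vu\otimes\vu\|_2\le C\omega.
\end{equation}
Fix $I=[t_1,t_2]\subset(0,T)$ such that $\ro\vu(t_1),\ro\vu(t_2)\in L^r(\Omega)$. The closed sets
$$I_A=\Big\{t\in I:\ \int_{t-\ell}^{t+\ell}\omega\ds\le A\ell\ \text{ for all }\ell>0\Big\},\qquad A\ge1,$$
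exhaust $I$ up to a null set. It suffices to prove that $\pi\in L^2(I_A\times\Omega)$ whenever $I_A\ne\emptyset$.

\emph{Step 1.} We truncate the pressure at a level which increases as $t$ approaches $I_A$. For $0<\tau<|I|$ and $L\ge1$ put
$$d(t)=\dist(t,I_A)+\tau,\qquad b=\frac{\pi}{1+d\pi/L},\qquad y(t)=\|b(t)\|_2>0.$$
Below, $C$ does not depend on $A$, $L$ or $\tau$. We have $0\le b\le\min\{\pi,L/d\}$, $0\le\ro\,\partial_\ro b\le\gamma b$, $\partial_db=-b^2/L$ and $|d'|\le1$. The renormalized continuity equation thus gives
\begin{equation}\label{p1}
\partial_tb+\dv(b\vu)=g,\qquad|g|\le\gamma b|\dv\vu|+b^2/L.
\end{equation}
It also gives $(y^2)'=\iO(2bg-b^2\dv\vu)\dx$, whence
\begin{equation}\label{p2}
|y'|\le\frac{CL\omega^{1/2}+y}{d}.
\end{equation}

\emph{Step 2.} By the definition of $I_A$,
\begin{equation}\label{p3}
\int_{|s-t|\le d(t)}\omega(s)\ds\le2A\,d(t)\qquad\text{for all }t\in I.
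\end{equation}
The interval $J_t=\{s\in I:|s-t|\le d(t)/2\}$ has length at least $d(t)/2$, and $\frac12d(t)\le d(s)\le\frac32d(t)$ on it. By \eqref{p2}, \eqref{p3} and Gronwall's lemma,
$$y(t)\le C\big(y(s)+L\sqrt A\big)\qquad\text{for }s\in J_t.$$
We raise this to the power $j\in\{1,2\}$, average over $s\in J_t$, multiply by $\omega(t)^{1/j}$ and integrate in $t$. If $s\in J_t$, then $|t-s|\le d(s)$. Hence Fubini's theorem and \eqref{p3} give
\begin{equation}\label{p4}
\int_I\omega^{1/j}y^j\dt\le CA^{1/j}\int_I\big(y+L\sqrt A\big)^j\dt,\qquad j=1,2.
\end{equation}

\emph{Step 3.} We test \eqref{MT} on $I$ by $\vphi=\B[b-\{b\}_\Omega]$. This is allowed because $b$ is bounded, so that $\partial_t\vphi\in L^2(L^2)$ and $\vphi\in L^\infty(W_0^{1,q})$ for every finite $q$. Since $r>3$, the space $L^1$ embeds into $(W^{1,r})^*$. From \eqref{bog} and \eqref{p1} we obtain
$$\|\nabla\vphi\|_2\le Cy,\qquad\|\vphi\|_{r'}\le C\|b\|_1\le C,$$
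$$\|\partial_t\vphi\|_{r'}\le C\big(\|b\vu\|_{3/2}+\|g\|_1\big)\le C\big(\omega^{1/2}y+y^2/L\big).$$
The terms at $t_1$, $t_2$ and the term $\{b\}_\Omega\iO\pi\dx$ are bounded. Using \eqref{p0} and then \eqref{p4}, we find
\begin{align*}
\int_Iy^2\dt\le\int_I\iO\pi b\dx\dt&\le C+C\int_I\omega y\dt+\frac CL\int_I\omega^{1/2}y^2\dt\\
&\le C+CA\int_I\big(y+L\sqrt A\big)\dt+\frac{C\sqrt A}L\int_I\big(y+L\sqrt A\big)^2\dt.
\end{align*}
If $L$ is a sufficiently large multiple of $\sqrt A$, this bounds $\int_Iy^2\dt$ independently of $\tau$. On $I_A\times\Omega$ we have $b\nearrow\pi$ as $\tau\to0^+$, and the claim follows.
\end{proof}

\subsubsection{Mechanical energy at almost every time}

\begin{prop}\label{p:mech}
Assume in addition that $E$ agrees a.e.\ with a function of locally bounded variation, and let $E'$ be the pointwise derivative of that function. Then
$$E'(t)\ge-\iO\Tt(t):\nabla\vu(t)\dx\qquad\text{for a.e. }t\in(0,T).$$
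\end{prop}

\begin{proof}
Write $\vu_*=\vu(t_0)$ and $\Tt_*=\Tt(t_0)$. Almost every $t_0$ has the following properties. The representatives of $E$ and $\ro\vu$ take at $t_0$ the values given by $\ro(t_0)$ and $\vu_*$. The derivative $E'(t_0)$ exists, and $\pi(t_0)\in L^2(\Omega)$. Finally,
\begin{equation}\label{leb}
\int_{t_0}^{t_0+\tau}\big(\|\vu-\vu_*\|_{W^{1,2}}^2+\|\Tt-\Tt_*\|_2^2\big)\dt=o(\tau)\qquad\text{as }\tau\to0^+.
\end{equation}
Fix such a $t_0$ and put $\lambda=1/(C_0\tau)$, where $C_0=C_0(\gamma,\Omega)$ is chosen below.

\emph{Step 1.} By the Lipschitz truncation lemma \cite{AF,DMS}, there is $\vv\in W^{1,\infty}_0(\Omega;\R^3)$ with $\|\nabla\vv\|_\infty\le C(\Omega)\lambda$ which equals $\vu_*$ a.e.\ where the maximal function of $\nabla\vu_*$ is at most $\lambda$. This maximal function lies in $L^2$. Hence $|\{\vv\ne\vu_*\}|=o(\lambda^{-2})$ and $\vv\to\vu_*$ in $W^{1,2}$ as $\tau\to0^+$. In particular,
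\begin{equation}\label{m1}
\iO\ro(t_0)|\vu_*-\vv|^2\dx\le\|\ro(t_0)\|_6\|\vu_*-\vv\|_6^2\,|\{\vv\ne\vu_*\}|^{1/2}=o(\tau).
\end{equation}

Let $P(\ro)=\ro^\gamma/(\gamma-1)$. Let $P_\lambda$ be equal to $P$ for $\ro^\gamma\le\lambda$ and be continued by the tangent line. Put $R=P-P_\lambda\ge0$ and $\pi_\lambda=\min\{\pi,\lambda\}$. Then
$$\ro P_\lambda'-P_\lambda=\pi_\lambda,\qquad R\le\pi1_{\{\pi>\lambda\}},\qquad\pi-\pi_{2\lambda}\le C(\gamma)R.$$
We choose $C_0$ so that $|(\pi-\pi_{2\lambda})\dv\vv|\le C_0\lambda R=R/\tau$. The function $X(t)=\iO R(\ro(t))\dx$ satisfies
\begin{equation}\label{m2}
X(t_0)\le\frac1\lambda\int_{\{\pi(t_0)>\lambda\}}\pi(t_0)^2\dx=o(\tau).
\end{equation}

Now let $b=\pi/(1+\pi/\lambda)$. The computation leading to \eqref{p2} gives $|\ddt\|b\|_2|\le C\lambda\|\nabla\vu\|_2$. Since $\pi_{2\lambda}\le3b$ and $b(t_0)\le\pi(t_0)$, we infer from \eqref{leb} that
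\begin{equation}\label{m3}
\sup_{t_0\le t\le t_0+\tau}\|\pi_{2\lambda}(t)\|_2\le C\qquad\text{uniformly for small }\tau.
\end{equation}

\emph{Step 2.} We split
$$E=\iO\frac12\ro|\vu-\vv|^2\dx+X+\iO\Big(\ro\vu\cdot\vv-\frac12\ro|\vv|^2+P_\lambda(\ro)\Big)\dx.$$
To the last integral we apply \eqref{MT} tested by $\vv$, equation \eqref{CE} tested by $\frac12|\vv|^2$, and the renormalized equation for $P_\lambda$. By \eqref{m1} and \eqref{m2}, for a.e.\ $t\in(t_0,t_0+\tau)$,
\begin{multline*}
E(t)-E(t_0)\ge X(t)-o(\tau)\\
+\int_{t_0}^t\!\iO\Big(\ro(\vu\cdot\nabla)\vv\cdot(\vu-\vv)+\pi\dv\vv-\pi_\lambda\dv\vu-\Tt:\nabla\vv\Big)\dx\ds.
\end{multline*}
The convective term is at most $C\|\nabla\vv\|_2\int_{t_0}^{t_0+\tau}\|\vu\|_6\|\vu-\vv\|_6\ds=o(\tau)$ in absolute value. The two pressure terms equal
$$(\pi-\pi_{2\lambda})\dv\vv+\pi_{2\lambda}\dv(\vv-\vu_*)+\pi_\lambda\dv(\vu_*-\vu)+(\pi_{2\lambda}-\pi_\lambda)\dv\vu_*.$$
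By \eqref{m3} and \eqref{leb}, the second and third summands contribute $o(\tau)$. So does the fourth, because at each time it is supported in the set $\{\pi>\lambda\}$, of measure at most $C/\lambda$. Consequently
$$E(t)-E(t_0)\ge X(t)-\frac1\tau\int_{t_0}^{t_0+\tau}X\ds-(t-t_0)\iO\Tt_*:\nabla\vu_*\dx-o(\tau),$$
uniformly in $t$. When we integrate over $(t_0,t_0+\tau)$, the terms with $X$ cancel. It remains to divide by $\tau^2/2$ and let $\tau\to0^+$.
\end{proof}

\section{Approximation}

\subsection{Approximation scheme}

Two parameters suffice: a density diffusion $\eps\in(0,1)$ and a Galerkin dimension $N$. Let $X_1\subset X_2\subset\dots$ be finite dimensional subspaces of $C_c^\infty(\Omega;\R^3)$ whose union is dense in that space for the $C^1$ norm.

We choose smooth positive $\ro_{0,\eps}$, $\te_{0,\eps}$, constant near $\partial\Omega$, and $\vu_{0,\eps}\in\bigcup_NX_N$, with $\iO\ro_{0,\eps}\dx=M_0$. We require that they converge a.e.\ to the given data as $\eps\to0^+$, and that the corresponding functions $\ro^\gamma$, $\ro\vu$, $\ro|\vu|^2$, $\ro\te$, $\ro\ln\te$ converge in $L^1(\Omega)$. To achieve this, truncate $\vu_0$ and $\ln\te_0$ first and smooth afterwards. We take $N$ so large that $\vu_{0,\eps}\in X_N$.

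Mass, momentum and heat are all transported by the flux $\vm=\ro\vu-\eps\nabla\ro$. We solve
\begin{gather}
\partial_t\ro+\dv\vm=0,\label{A1}\\
\ddt\iO\ro\vu\cdot\vw\dx=\iO\Big(\big(\vu\otimes\vm+p\Id-\St\big):\nabla\vw+\ro\vf\cdot\vw\Big)\dx,\qquad\vw\in X_N,\label{A2}\\
c_v\big(\partial_t(\ro\te)+\dv(\te\vm)\big)-\Delta K(\te)=\St:\nabla\vu+\eps\gamma\ro^{\gamma-2}|\nabla\ro|^2-\ro\te\dv\vu,\label{A3}
\end{gather}
with $\vu(t)\in X_N$ and homogeneous Neumann conditions for $\ro$ and $\te$. Here $(\vu\otimes\vm):\nabla\vw=u_im_j\partial_jw_i$.

\subsection{Existence of approximate solutions for fixed parameters}

Let $\mathcal H$ be the set of smooth non-increasing functions $h:[0,\infty)\to[0,\infty)$ with compact support. For $h\in\mathcal H$ we write $H(\te)=\int_0^\te h$.

\begin{lem}\label{l:gal}
Problem \eqref{A1}--\eqref{A3} has a strong solution on $[0,T]$ with $\ro,\te>0$. It satisfies \eqref{a1}, \eqref{est} and
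\begin{equation}\label{esteps}
\eps\iQ(1+\ro^{\gamma-2})|\nabla\ro|^2\dx\dt\le C,\qquad\sup_t\iO|\ln\ro|\dx\le C(\eps),
\end{equation}
where $C$ is independent of $N$ and $\eps$, and $C(\eps)$ is independent of $N$. For $h\in\mathcal H$ and $0\le\psi\in C_c^\infty([0,T)\times\ov\Omega)$,
\begin{multline}\label{RT}
\iQ\Big(c_vH(\te)(\ro\,\partial_t\psi+\vm\cdot\nabla\psi)-h(\te)\kappa(\te)\nabla\te\cdot\nabla\psi\Big)\dx\dt+c_v\iO\ro_{0,\eps}H(\te_{0,\eps})\psi(0)\dx\\
+\iQ\Big(h(\te)\big(\St:\nabla\vu-\ro\te\dv\vu\big)-h'(\te)\kappa(\te)|\nabla\te|^2\Big)\psi\dx\dt\le0.
\end{multline}
\end{lem}

\begin{proof}
Local existence follows from the usual fixed point construction, see \cite[Chapter 7]{F1} and \cite[Section 3.4]{FN}. For given $\vu\in C([0,T];X_N)$, equation \eqref{A1} is linear and parabolic. Its solution is regular and is bounded from above and below by positive constants, which depend on $\vu$ only through $\int_0^T\|\dv\vu\|_\infty\dt$. The left-hand side of \eqref{A3} equals $c_v(\ro\,\partial_t\te+\vm\cdot\nabla\te)-\Delta K(\te)$, where $\vm$ is bounded. The right-hand side lies between $-C\te$ and $C(1+\te)$. The maximum principle therefore keeps $\te$ in a compact subset of $(0,\infty)$, and the equation is uniformly parabolic. Inserting $\ro$ and $\te$ into the time-integrated form of \eqref{A2} defines a continuous compact map. For a short time it has a fixed point by Schauder's theorem.

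Testing \eqref{A2} by $\vu$ and using \eqref{A1}, we obtain
\begin{equation}\label{A4}
\frac{\mathrm dE}{\mathrm dt}+\iO\big(\St:\nabla\vu+\eps\gamma\ro^{\gamma-2}|\nabla\ro|^2\big)\dx=\iO(\ro\te\dv\vu+\ro\vf\cdot\vu)\dx.
\end{equation}
Adding the integral of \eqref{A3} gives the first relation in \eqref{a1}. The second one follows by testing \eqref{A1} by $\ln\ro$. Multiplication of \eqref{A3} by $h(\te)$ gives \eqref{a2} and \eqref{RT}. Hence Lemma \ref{l:est} applies. As all norms on $X_N$ are equivalent, \eqref{est} gives first a lower bound for $\ro$ and then a bound for $\vu(t)$. The solution thus extends to $[0,T]$.

The first estimate in \eqref{esteps} follows from \eqref{A4} and from \eqref{A1} tested by $\ro$. The second follows from
$$\ddt\iO\ln\ro\dx=\iO\big(\eps|\nabla\ln\ro|^2-\vu\cdot\nabla\ln\ro\big)\dx\ge-\frac1{4\eps}\|\vu\|_2^2.\qedhere$$
\end{proof}

\section{Limit passages}

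We pass to subsequences without further mention.

\subsection{Convergence outside the vacuum}

The following lemma serves for both limit passages.

\begin{lem}\label{l:conv}
Let $(\ro_n,\vu_n,\te_n)$ satisfy \eqref{A1}, \eqref{RT}, \eqref{est} and the first bound in \eqref{esteps}, with parameters $\eps_n$. Suppose that each $\vw\in\bigcup_NX_N$ is admissible in \eqref{A2} for large $n$. Then
\begin{gather*}
\ro_n\to\ro\ \text{ in }C_{\rm weak}([0,T];L^\gamma),\qquad\ro_n\vu_n\to\ro\vu\ \text{ in }C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}),\\
\vu_n\weak\vu\ \text{ in }L^2(W^{1,2}_0),\qquad\ro_n\vu_n\otimes\vu_n\weak\ro\vu\otimes\vu\ \text{ in }L^{4/3}(Q),\qquad\te_n\weak\te\ \text{ in }L^\alpha(Q),
\end{gather*}
and $\te_n\to\te$ a.e.\ in $\{\ro>0\}$.
\end{lem}

\begin{proof}
The first two convergences follow from \eqref{A1}, \eqref{A2} and the Arzel\`a--Ascoli theorem. In \eqref{A2} we use the identity
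\begin{equation}\label{ibp}
\vu_n\otimes\nabla\ro_n=\nabla(\ro_n\vu_n)-\ro_n\nabla\vu_n.
\end{equation}
Both Lebesgue spaces embed compactly into $(W^{1,2})^*$. The convergences are therefore strong in $L^2((W^{1,2})^*)$, which identifies the products with $\vu_n$.

Let $h\in\mathcal H$ and $H_n=H(\te_n)$. By \eqref{RT}, for every smooth $\phi\ge0$ the functions $t\mapsto\iO\ro_nH_n\phi\dx$ are bounded in $BV(0,T)$. Helly's theorem and the bound in $L^\infty(L^\gamma)$ show that $\ro_nH_n$ converges strongly in $L^2((W^{1,2})^*)$. Further, $H_n\weak\ov H$ and $H_n^2\weak\ov{H^2}$ in $L^2(W^{1,2})$. Hence $\ro_nH_n\weak\ro\ov H$. Computing the limit of $\ro_nH_n^2$ in two ways, we get $\ro\,\ov{H^2}=\ro\,(\ov H)^2$. Thus $H_n$ converges in $L^2(\{\ro>0\})$.

If $h=1$ on $[0,k]$, then $\|\te_n-H_n\|_{L^1(Q)}\le Ck^{1-\alpha}$. Letting $k\to\infty$, we see that $\te_n\to\te$ in $L^1(\{\ro>0\})$.
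\end{proof}

\subsection{Limit $N\to\infty$}

Let $\eps$ be fixed. By \eqref{esteps}, the densities are bounded in $L^2(W^{1,2})$ and in $L^{5\gamma/3}(Q)$. They converge in $L^\gamma(Q)$ by the Aubin--Lions lemma. The second bound in \eqref{esteps} and Fatou's lemma show that the limit density is positive a.e. By Lemma \ref{l:conv}, the temperatures converge a.e.\ in $Q$.

We can now pass to the limit in all relations, using \eqref{ibp} in \eqref{A2} and weak lower semicontinuity in the two quadratic terms of \eqref{RT}. The limit $(\ro_\eps,\vu_\eps,\te_\eps)$ satisfies the weak form of \eqref{A1}, identity \eqref{A2} for all $\vw\in C_c^\infty(\Omega;\R^3)$, inequality \eqref{RT}, and the bounds \eqref{est}, \eqref{esteps}. It also satisfies \eqref{a1} integrated over $(0,t)$, for a.e.\ $t$.

\subsection{Better integrability of the density}

We test the momentum equation by $\vphi=\B[\ro_\eps-\{\ro_\eps\}_\Omega]$. By \eqref{bog}, $\vphi$ is bounded in $L^\infty(W^{1,6}_0)$, and $\partial_t\vphi=-\B\dv\vm_\eps$ is bounded in $L^2(Q)$. The functions $\ro_\eps\vu_\eps$ and $\St_\eps=\St(\te_\eps,\nabla\vu_\eps)$ are bounded in $L^2(Q)$. Moreover, $\vu_\eps\otimes\vm_\eps$ is bounded in $L^1(L^{3/2})$, while $\ro_\eps\vu_\eps$ and $p_\eps=p(\ro_\eps,\te_\eps)$ are bounded in $L^\infty(L^1)$. Hence
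\begin{equation}\label{gplus}
\iQ\ro_\eps^{\gamma+1}\dx\dt\le C.
\end{equation}

\subsection{Limit $\eps\to0^+$}

Let $(\ro,\vu,\te)$ be the limit given by Lemma \ref{l:conv}. Since $\eps\nabla\ro_\eps\to0$ in $L^2(Q)$, it satisfies the continuity equation. By \cite{DL} it satisfies \eqref{wCE}, also for $b(\ro)=\ro\ln\ro$. The momentum equation \eqref{wME} holds with $p$ and $\St$ replaced by the weak limits $\ov p\in L^{1+1/\gamma}(Q)$ and $\ov\St\in L^2(Q)$.

\subsubsection{Effective viscous flux and strong convergence of density}

Extend all functions by zero outside $\Omega$, and let $\Rz=\nabla^2\Delta^{-1}$ on $\R^3$. For $0\le\psi\in C_c^\infty(Q)$, we test the approximate momentum equation by $\psi\nabla\Delta^{-1}\ro_\eps$ and the limit equation by $\psi\nabla\Delta^{-1}\ro$. The terms containing $\eps\nabla\ro_\eps$ tend to zero. The terms containing $\vf$ or derivatives of $\psi$ converge, because $\nabla\Delta^{-1}\ro_\eps$ converges uniformly on $\ov Q$. The remaining inertial terms combine into
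$$\iQ\psi\,\vu_\eps\cdot\big(\Rz[\ro_\eps]\ro_\eps\vu_\eps-\ro_\eps\Rz[\ro_\eps\vu_\eps]\big)\dx\dt.$$

We recall the commutator lemma \cite[Section 10.17]{FN}. If $w_n\weak w$ in $L^{q_1}$, $\mathbf V_n\weak\mathbf V$ in $L^{q_2}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}<1$, then $\Rz[w_n]\mathbf V_n-w_n\Rz[\mathbf V_n]\weak\Rz[w]\mathbf V-w\Rz[\mathbf V]$ in $L^q$. Thus the bracket above converges weakly in $L^{4/3}(\Omega)$ at each time, and so strongly in $L^2((W^{1,2})^*)$. With $r_\eps=\ro_\eps-\ro$ we arrive at
\begin{equation}\label{evf}
\lim_{\eps\to0^+}\iQ\psi\big(p_\eps r_\eps-\St_\eps:\Rz[r_\eps]\big)\dx\dt=0.
\end{equation}

We have $\ro_\eps^\gamma r_\eps\ge\ro^\gamma r_\eps$, and $\ro^\gamma r_\eps\weak0$ in $L^1(Q)$ by \eqref{gplus}. Hence the weak limit in $L^{3/2}(Q)$ of $\St_\eps:\Rz[r_\eps]-\ro_\eps\te_\eps r_\eps$ is non-negative. Next,
$$\nabla\vu_\eps:\Rz[r_\eps]-r_\eps\dv\vu_\eps=\dv\big(\Rz[r_\eps]\vu_\eps-r_\eps\vu_\eps\big)\weak0\quad\text{in }L^{3/2}(Q),$$
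because $r_\eps$ and $\Rz[r_\eps]$ tend to zero in $L^2((W^{1,2})^*)$. On $\{\ro>0\}$ the temperatures converge a.e., so Egorov's theorem gives
$$\Big(\frac43\mu(\te)+\eta(\te)\Big)\big(\ov{\ro\dv\vu}-\ro\dv\vu\big)\ge\te\big(\ov{\ro^2}-\ro^2\big)\ge0\qquad\text{a.e. in }\{\ro>0\}.$$
On $\{\ro=0\}$ we have $\ro_\eps\to0$ in $L^2$. Thus $\ov{\ro\dv\vu}\ge\ro\dv\vu$ a.e.\ in $Q$.

We compare the limit of the second relation in \eqref{a1} with \eqref{wCE} for $b=\ro\ln\ro$. This gives $\iO(\ov{\ro\ln\ro}-\ro\ln\ro)\dx\le0$ for a.e.\ $t$. By strict convexity and \eqref{gplus},
$$\ro_\eps\to\ro\quad\text{a.e. in }Q\text{ and in }L^\gamma(Q).$$
Moreover, $\ro_\eps\te_\eps\to\ro\te$ in measure, and hence in $L^1(Q)$. Therefore $\ov p=p(\ro,\te)$ and \eqref{wTE} holds.

\subsubsection{Strong convergence of temperature in the vacuum}\label{s:vac}

The sequence $(\ln\te_\eps,\nabla\ln\te_\eps,\nabla\vu_\eps)$ is bounded in $L^2(Q)$ and generates a Young measure $\nu_{t,x}$, see \cite{P}. From now on $\ov F$ denotes the average of a continuous function $F(\te,\nabla\te,\nabla\vu)$ with respect to $\nu_{t,x}$. If the sequence $F_\eps=F(\te_\eps,\nabla\te_\eps,\nabla\vu_\eps)$ is equi-integrable, then $\ov F$ is its weak limit. If $F\ge0$, then $\int\ov F\psi\le\liminf\int F_\eps\psi$ for all bounded $\psi\ge0$.

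Recall that $z=z(\te)=\sqrt{K(\te)}$, so that $\kappa=2zz'$. By \eqref{H1} and the choice of $\alpha$,
\begin{gather*}
z\le C(1+\te)^{\frac{\beta+1}2},\qquad|\ln z|\le C(1+|\ln\te|),\qquad|\nabla\ln z|\le C|\nabla\ln\te|,\\
z^{-1}|\nabla z|^2\le C\big(|\nabla\ln\te|^2+|\nabla(1+\te)^{\alpha/2}|^2\big).
\end{gather*}
Since $\frac{\beta+1}2<\alpha$, the functions $z_\eps=z(\te_\eps)$ and $\nabla z_\eps$ are bounded in $L^q(Q)$ for some $q>1$. It follows that
\begin{equation}\label{zbar}
\nabla\ov z=\ov{\nabla z},\qquad\big(\ov{|\nabla z|}\big)^2\le\ov z\;\ov{z^{-1}|\nabla z|^2},\qquad\ov{z^{-1}|\nabla z|^2}\in L^1(Q).
\end{equation}
Furthermore, $\ov z>0$ a.e.\ in $Q$, and $\ov z=z(\te)$ a.e.\ in $\{\ro>0\}$.

Letting $\eps\to0^+$ in \eqref{RT}, we obtain for $h\in\mathcal H$ and $\psi\ge0$
\begin{equation}\label{RTL}
\iQ\Big(c_v\ro H(\te)(\partial_t\psi+\vu\cdot\nabla\psi)-\vj_h\cdot\nabla\psi+g_h\psi\Big)\dx\dt\le-c_v\iO\ro_0H(\te_0)\psi(0)\dx,
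\end{equation}
where
$$\vj_h=\ov{h\kappa\nabla\te}\in L^2(Q),\qquad g_h=\ov{h\,\St:\nabla\vu}-\ov{h'\kappa|\nabla\te|^2}-h(\te)\ro\te\dv\vu\in L^1(Q).$$
Take $\psi=\psi(t)$, drop the non-negative term with $h'$, and let $h\nearrow1$. This gives
$$\frac{\mathrm dU}{\mathrm dt}+\iO\ro\te\dv\vu\dx\ge\iO\ov{\St:\nabla\vu}\dx\qquad\text{in }\mathcal D'(0,T).$$
So the left-hand side is a non-negative measure. We define $D$ as the density of its absolutely continuous part, and \eqref{I2} follows.

By \eqref{wTE}, $E$ agrees a.e.\ with a function of locally bounded variation, and
\begin{equation}\label{ED}
E'=\iO(\ro\te\dv\vu+\ro\vf\cdot\vu)\dx-D\qquad\text{a.e. in }(0,T).
\end{equation}
The limit satisfies \eqref{class} and \eqref{MT} with $\Tt=\ov\St-\ro\te\Id+\nabla\Delta^{-1}(\ro\vf)$. Proposition \ref{p:mech} and \eqref{ED} give \eqref{I1}.

\begin{lem}
Inequality \eqref{I3} holds for a.e.\ $t\in(0,T)$.
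\end{lem}

\begin{proof}
\emph{Step 1.} Fix $h\in\mathcal H$ and $M>0$, and put
$$\phi=\min\{\ov z,M\},\qquad\Theta=K^{-1}(\phi^2),\qquad W(\te)=\int_0^\te h\min\{z,M\},\qquad\Psi=\phi H(\Theta)-W(\Theta).$$
By \eqref{zbar}, the functions $\phi$, $\Theta$, $\Psi$ belong to $L^2(W^{1,2})\cap L^\infty(Q)$. Since $z(\Theta)=\phi$, we have $\nabla\Psi=H(\Theta)\nabla\phi$. We claim that
\begin{equation}\label{chain}
c_v\ddt\iO\ro W(\te)\dx\ge\iO\big(g_h\phi-\vj_h\cdot\nabla\phi\big)\dx\qquad\text{in }\mathcal D'(0,T).
\end{equation}

As $\min\{z,M\}$ is non-decreasing and $h\ge0$,
$$W(\xi)\ge\phi(t,x)H(\xi)-\Psi(t,x)\qquad\text{for all }\xi\ge0.$$
If $\ro(t,x)>0$, then $\phi=\min\{z(\te),M\}$ at this point, and equality holds for $\xi=\te(t,x)$. Hence, for a.e.\ $t$,
$$\Big[\iO\ro W(\te)\dx\Big]_t^{t+\tau}\ge\Big[\iO\ro(s)\big(\phi(t)H(\te(s))-\Psi(t)\big)\dx\Big]_{s=t}^{s=t+\tau}.$$

Between any two Lebesgue points of $t\mapsto\ro H(\te)\in L^1(\Omega)$, inequality \eqref{RTL} may be tested by any non-negative function of $x$ in $W^{1,2}\cap L^\infty$. This follows by density, as $\ro\vu$ and $\vj_h$ lie in $L^2(Q)$. We test it on $(t,t+\tau)$ by $\phi(t)$, and we test the continuity equation by $\Psi(t)$. Writing $(\cdot)_\tau$ for the mean over $(t,t+\tau)$, we get
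$$\frac{c_v}\tau\Big[\iO\ro W(\te)\dx\Big]_t^{t+\tau}\ge\iO\Big(\big(c_v(\ro H(\te)\vu)_\tau-c_vH(\Theta)(\ro\vu)_\tau-(\vj_h)_\tau\big)\cdot\nabla\phi+(g_h)_\tau\phi\Big)\dx,$$
with $\phi$ and $\Theta$ taken at time $t$. The right-hand side converges in $L^1_{\rm loc}(0,T)$ as $\tau\to0^+$. The limit convective term $\ro(H(\te)-H(\Theta))\vu\cdot\nabla\phi$ vanishes a.e. Indeed, where $\ro>0$, either $\te=\Theta$, or $\ov z>M$ and $\nabla\phi=\mathbf0$. This proves \eqref{chain}.

\emph{Step 2.} Let $0\le\chi_k\nearrow1$ with $\chi_k\in C_c^\infty(0,\infty)$, and take $h=h_k$, where $h_k(\te)=\int_\te^\infty\chi_kz'z^{-2}$. Then $h_k\in\mathcal H$, $h_k\nearrow1/z$, and
$$\vj_{h_k}=2\,\ov{h_kz\nabla z},\qquad g_{h_k}=\ov{h_k\St:\nabla\vu}+2\,\ov{\chi_kz^{-1}|\nabla z|^2}-h_k(\te)\ro\te\dv\vu.$$
By \eqref{zbar}, $|\vj_{h_k}\cdot\nabla\phi|\le2M\,\ov{z^{-1}|\nabla z|^2}\in L^1(Q)$. Moreover, $0\le W(\te)\le\te$, and $h_k(\te)\phi\le1$ where $\ro>0$. We let $k\to\infty$ in \eqref{chain} by dominated and monotone convergence, and drop the non-negative terms on $\{\ov z\ge M\}$. With $W_M(\te)=\int_0^\te\min\{1,M/z\}$, the result is
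$$c_v\ddt\iO\ro W_M(\te)\dx+\iO W_M'(\te)\ro\te\dv\vu\dx\ge\int_{\{\ov z<M\}}\Big(\ov z\;\ov{z^{-1}\St:\nabla\vu}+2G\Big)\dx.$$
The integrand on the right is non-negative. We let $M\to\infty$ and take the absolutely continuous parts.
\end{proof}

The next lemma is the only place where \eqref{H2} is used.

\begin{lem}
Let $\te_1,\te_2>0$ and $A_1,A_2\in\R^{3\times3}$, and put $z_i=z(\te_i)$, $\St_i=\St(\te_i,A_i)$. Then
\begin{equation}\label{alg}
\Big(1+\frac{z_2}{z_1}\Big)\St_1:A_1+\Big(1+\frac{z_1}{z_2}\Big)\St_2:A_2\ge2\big(\St_1:A_2+\St_2:A_1\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $r=z_2/z_1\ge1$. Condition \eqref{H2} says that $|\mu'|\le\mu z'/z$. Thus $\mu/z$ is non-increasing and $\mu z$ is non-decreasing. With $\mu_i=\mu(\te_i)$ we obtain $(r\mu_1-\mu_2)(r\mu_2-\mu_1)\ge0$, which is the same as
$$(\mu_1+\mu_2)^2\le(1+r)(1+r^{-1})\mu_1\mu_2.$$
Consequently, for any vectors $a_1$, $a_2$ in a Euclidean space,
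$$(1+r)\mu_1|a_1|^2+(1+r^{-1})\mu_2|a_2|^2\ge2(\mu_1+\mu_2)\,a_1\cdot a_2.$$
The same holds for $\eta$. It remains to note that $\St(\te,A):B=2\mu(\te)A^0:B^0+\eta(\te)\tr A\tr B$, where $A^0$ is the traceless symmetric part of $A$.
\end{proof}

Integrating \eqref{alg} with respect to $\nu_{t,x}\otimes\nu_{t,x}$, we obtain \eqref{I4}. We add \eqref{I2} and \eqref{I3} and use \eqref{I1} and \eqref{I4}:
$$2\iO\ov\St:\nabla\vu\dx\ge2D\ge2\iO\ov\St:\nabla\vu\dx+2\iO G\dx.$$
The integral on the left is finite for a.e.\ $t$. Therefore
\begin{equation}\label{rigid}
D=\iO\ov\St:\nabla\vu\dx\quad\text{a.e. in }(0,T),\qquad G=0\quad\text{a.e. in }Q.
\end{equation}

By \eqref{zbar} we may write
$$G=\ov z\int z\,\Big|\nabla\ln z-\frac{\nabla\ov z}{\ov z}\Big|^2\,\mathrm d\nu_{t,x}.$$
Hence the Young measure of $\nabla\ln z_\eps$ is a Dirac mass a.e., and $\nabla\ln z_\eps$ converges in $L^1(Q)$. By Lemma \ref{l:conv} and \eqref{est}, $\ln z_\eps$ converges in $L^1(\{\ro>0\})$. The measure of $\{\ro(t)>0\}$ is bounded from below uniformly in $t$. We apply \eqref{poin} with this set and $q=1$ to $\ln z_\eps-\ln z_{\eps'}$ and integrate in time. It follows that $\ln z_\eps$ is a Cauchy sequence in $L^1(Q)$. Thus
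$$\te_\eps\to\te>0\qquad\text{a.e. in }Q.$$
In particular, $\ov\St=\St(\te,\nabla\vu)$ a.e.\ in $Q$. This proves \eqref{wME}, and \eqref{mech} follows from \eqref{ED} and \eqref{rigid}.

\subsubsection{Entropy inequality}

The limit inherits the bounds \eqref{est}, and with them the integrability required in the definition. Since the temperatures converge a.e., we have $\vj_h=h(\te)\kappa(\te)\nabla\te$. By Jensen's inequality,
$$g_h\ge h(\te)\big(\St(\te,\nabla\vu):\nabla\vu-\ro\te\dv\vu\big)-h'(\te)\kappa(\te)|\nabla\te|^2.$$

In \eqref{RTL} we take $h(\te)=\int_\te^\infty\chi_k(\xi)\xi^{-2}\,\mathrm d\xi$. By the continuity equation we may replace $H$ by $H-H(1)$, which is bounded in absolute value by $|\ln\te|$. The functions $\ro\vu\ln\te$, $\kappa(\te)\nabla\ln\te$ and $\ro\dv\vu$ are integrable by \eqref{est}. Letting $k\to\infty$, we obtain
$$\iQ\Big(c_v\ro\ln\te\,(\partial_t\psi+\vu\cdot\nabla\psi)+\frac\vq\te\cdot\nabla\psi+(\sigma-\ro\dv\vu)\psi\Big)\dx\dt\le-c_v\iO\ro_0\ln\te_0\,\psi(0)\dx.$$
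Subtracting \eqref{wCE} with $b(\ro)=\ro\ln\ro$ gives \eqref{wSE}. Theorem \ref{main} is proved.

\end{document}
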